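\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
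\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DMeff}{\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\DAM}{\mathcal{DAM}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cor}{\mathsf{Cor}}
\newcommand{\EP}{\widetilde{\mathrm{E}}\mathcal{P}}
\newcommand{\et}{\textnormal{ét}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title[Geometric fixed points of motives]{Geometric fixed points of motives \\ and henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Artin part of a Voevodsky motive over a field is an equivariant spectrum for the absolute Galois group. We prove a local--global principle for its geometric fixed points, away from the characteristic. If $N$ is any effective motive, then the geometric fixed points of $N(1)$ vanish at every closed subgroup of order greater than two that is not contained in the decomposition group of a non-trivial valuation. There is no finiteness assumption on the field or the motive. The proof constructs a henselian valuation out of a single motivic class that survives modulo transfers. We give applications to norms in the Milnor K-theory of function fields, Galois-equivariant algebraic K-theory, Artin--Tate motives and isotropic motives.
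\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $k$ be a field with absolute Galois group $G$. Voevodsky observed that the motives of the finite separable extensions of $k$ can be described in terms of $G$ alone \cite[\S3.4]{voe00}, see also \cite{bg23}. In the form given to it by Fuhrmann \cite{fuh26}, this is a symmetric monoidal equivalence
\begin{equation}\label{eq:dam}
\DAM(k;R) \simeq \Mod_{\underline{R}}(\Sp^G)
\end{equation}
between Nisnevich Artin motives and modules over Bredon cohomology in genuine $G$-spectra. Fuhrmann also shows that on the finite étale site the passage from the Nisnevich to the étale topology is a Borel completion.

The equivalence \eqref{eq:dam} attaches an equivariant spectrum to \emph{every} motive $N$. Indeed, the inclusion of Artin motives has a right adjoint $\Art$, and the categorical fixed points of $\Art(N)$ at the open subgroups compute the motivic homology of $N$ over the finite extensions of $k$. The other basic invariants of a $G$-spectrum are its geometric fixed points $\Phi^H$, one for each closed subgroup $H\leq G$. They measure what is left of motivic homology over the fixed field of $H$ after killing, in the derived sense, all transfers from proper extensions. This leads to the following question.

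\vspace{0.2cm}
\begin{center}
\emph{At which subgroups of the Galois group can a motive \\ have non-zero geometric fixed points?}
\end{center}
\vspace{0.2cm}

For the unit motive with $\bF_p$-coefficients every pro-$p$ subgroup occurs. We show that after a single Tate twist the answer is dictated by the arithmetic of $k$. Call a closed subgroup $H\leq G$ \emph{local} if it has order at most two or stabilises a non-trivial valuation ring of the algebraic closure $\bar k$. Equivalently, its fixed field is algebraically closed, real closed or henselian. Let $e$ be the exponential characteristic of $k$, and let $R$ be $\bZ[1/e]$ or $\bF_p$ for a prime $p\neq e$.

\begin{thm*}[Theorem \ref{thm:main}]
Let $k$ be any field, let $N\in\DMeff(k;R)$ be any effective motive and let $H\leq G$ be a closed subgroup which is not local. Then
\[\Phi^H\Art(N(1))\simeq 0.\]
\end{thm*}

\noindent In particular, away from the local subgroups, the geometric fixed points of the motive of a smooth variety are a birational invariant (Corollary \ref{cor:birational}). Neither the twist nor the assumption on $H$ can be dropped (Example \ref{ex:sharp}). The Sylow subgroups of $G$ are not local when $k$ is a number field, or any other Hilbertian field.

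The theorem has consequences that can be stated without motives. Recall that a field is \emph{$p$-special} if its absolute Galois group is a pro-$p$ group.

\begin{cor*}[Corollary \ref{cor:norms}]
Let $E$ be a perfect $p$-special field of characteristic different from $p$ which is not algebraically closed, real closed or henselian. Let $F/E$ be a finitely generated extension of transcendence degree $d$. For $n>d$, the group $K^M_n(F)$ is generated by the norms from $F\otimes_EL$, where $L/E$ runs through the extensions of degree $p$. For $n>d+1$ these norms extend to a resolution of $K_n^M(F)/p$.
\end{cor*}

\noindent We also show that the Galois-equivariant algebraic K-theory of $k$ has the same geometric fixed points as $\underline{\bZ}$ at all non-local subgroups, after inverting $e$ (Corollary \ref{cor:ktheory}), and we determine the corresponding localisations of Artin--Tate motives (Corollary \ref{cor:artintate}).

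Three earlier results are close to ours.

Vishik \cite{vis22} introduced isotropic motives, in which one kills all varieties without a zero-cycle of degree prime to $p$. For $p=2$ he computed the isotropic motivic cohomology of a point over a flexible field, that is, a purely transcendental extension of infinite transcendence degree, and it vanishes in positive weights. Our theorem shows that killing zero-dimensional varieties already forces this vanishing. It extends the vanishing to all effective motives and all Hilbertian fields (Corollary \ref{cor:isotropic}).

Building on work of Balmer--Gallauer \cite{bg25}, Schemeil--Sparks \cite{ss26} computed the Balmer spectrum of Artin--Tate motives over any field. Apart from étale and real points it is the spectrum of Artin motives, which is a nilpotence statement about classes of positive weight. At non-local subgroups we obtain actual vanishing, and for all varieties.

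Finally, Pstr\k{a}gowski \cite{pst26} recently proved the elementary type conjecture. It says that a \emph{finitely generated} maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity is a free product of copies of $\bZ_p$, groups of order two and decomposition groups. Its cohomology in degrees at least two is therefore carried by local subgroups. Our theorem is a local--global statement of the same kind which needs no finite generation and applies to all effective motives. We owe to his paper the idea of producing the valuation with the Kowalsky--Dürbaum criterion.

Let us outline the proof. Suppose that a class $x$ in the motivic homology of $N(1)$ survives modulo transfers over a $p$-special field $E$, and view it as a class for $N\otimes M(\bP^1)$. A rigidity argument shows that $x$ lifts to the general fibres of any system of étale neighbourhoods of $\bP^1\times\{0\}$ in $\bP^1\times\bA^2$. The Gysin map at a rational point $y\in\bP^1(E)$ recovers $x$. As $x$ survives modulo transfers, such a fibre must have a rational point above \emph{every} $y$. This is a compactness property of $\bP^1(E)$ in the étale-open topology of Johnson--Tran--Walsberg--Ye \cite{jtwy24}, and it forces that topology to come from a valuation or an ordering. The norm residue theorem is not used in this argument.

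We do not compute the geometric fixed points at local subgroups, and we do not treat torsion at the characteristic. Nor do we prove Positselski's conjectural description of Artin--Tate motives by filtered Galois modules \cite{pos11}. Corollary \ref{cor:artintate} gives an algebraic model only after localising at a non-local subgroup. \\

\noindent\textbf{Organisation of the paper.} Section \ref{sec:equivariant} expresses geometric fixed points in motivic terms. Section \ref{sec:rigidity} contains the geometric input, which is the lifting of motivic classes to étale neighbourhoods. In Section \ref{sec:valuations} we construct the valuation and prove the main theorem. Applications and examples are collected in Section \ref{sec:consequences}. \\

\noindent\textbf{Notations and conventions.} We work with stable $\infty$-categories and write $\map$ for mapping spectra and $\Hom$ for their $\pi_0$. Motives are always taken in the Nisnevich topology, and $\one$ is the unit motive. Smooth and étale morphisms are separated and of finite type. Fixed fields are formed inside an algebraic closure, so they are perfect. Valuations may have any rank, and a field is \emph{henselian} if it carries a non-trivial henselian valuation.

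\section{Motives as equivariant spectra}\label{sec:equivariant}

In this section we recall what we need about motives and reduce the main theorem to a statement about $p$-special fields. We keep $k$, $G$, $e$ and $R$ as in the introduction.

\begin{rec}\label{rec:dm}
For a noetherian $k$-scheme $S$ of finite dimension, let $\DM(S;R)$ be the $\infty$-category of modules over $R$-linear motivic cohomology in motivic spectra over $S$. We write $M_S(X)$, or just $M(X)$, for the motive of a smooth $S$-scheme $X$. The following facts are proved in \cite{cd15}, using that $e$ is invertible in $R$.
\begin{enumerate}
\item These categories carry the six operations. For regular $S$ they agree with the stable categories of motives built from finite correspondences in \cite{cd19}.
\item (Continuity.) If $S$ is a cofiltered limit of such schemes $S_\lambda$ along affine maps, and $Q$ is a motive over one of them, then $\map(\one,Q_S)$ is the colimit of the spectra $\map(\one,Q_{S_\lambda})$.
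\item Base change along a purely inseparable field extension is an equivalence.
\end{enumerate}
We denote by $\DMeff(k;R)\subseteq\DM(k;R)$ the localising subcategory generated by the motives of smooth $k$-schemes. If $k$ is perfect, the cancellation theorem \cite{voe10} identifies it with Voevodsky's effective motives. It is then a localisation of the $\infty$-category of additive presheaves of spectra on the category $\Cor_k$ of smooth schemes and $R$-linear finite correspondences, and $\map(\one,M(X))$ is naturally the Suslin complex $|\Cor_k(\Delta^\bullet,X)|$, see \cite[Lecture 14]{mvw06}.
\end{rec}

\begin{cons}\label{cons:art}
The inclusion $\DAM(k;R)\subseteq\DM(k;R)$ is symmetric monoidal, and its source is generated by compact dualisable objects. Its right adjoint
\[\Art\colon\DM(k;R)\to\DAM(k;R)\simeq\Mod_{\underline R}(\Sp^G)\]
therefore preserves colimits and satisfies the projection formula. If $U\leq G$ is an open subgroup corresponding to the finite separable extension $L/k$, then $\Art(N)^U\simeq\map(M(L),N)$, where $M(L)$ is short for $M(\Spec L)$. If $H\leq G$ is closed with fixed field $E$, then $\mathrm{res}^G_H\Art(N)\simeq\Art(N_E)$ by (2) and (3) above.
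\end{cons}

\begin{cons}\label{cons:ep}
Let $E$ be a perfect field with absolute Galois group $H$. Let $Y$ be the disjoint union of the spectra of the minimal proper finite extensions of $E$, and set
\[\EP=\cofib\bigl(|M(Y^{\bullet+1})|\to\one\bigr)\in\DAM(E;R).\]
If $L/E$ is a proper finite extension, then $Y$ has an $L$-point, and so $\EP\otimes M(L)\simeq0$. Under \eqref{eq:dam}, tensoring with $\EP$ is the finite localisation away from the orbits $H/U$ with $U\neq H$. The geometric fixed points of an $H$-spectrum are the categorical fixed points of this localisation. For a $G$-spectrum one first restricts to $H$, see \cite{bbb24}. By Construction \ref{cons:art} we thus have
\begin{equation}\label{eq:phi}
\Phi^H\Art(N)\simeq\map_{\DM(E;R)}(\one,N_E\otimes\EP).
\end{equation}
The functor $\Phi^H$ preserves colimits and connective objects. Its value on a Mackey functor $\mathcal{M}$ is computed by the complex of transfers
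\begin{equation}\label{eq:normcomplex}
\cdots\to \mathcal{M}(Y\times Y)\to \mathcal{M}(Y)\to \mathcal{M}(\Spec E),
\end{equation}
where $\mathcal{M}$ is extended so as to send disjoint unions to direct sums.
\end{cons}

\begin{defi}
A motive $N\in\DM(E;R)$ is \emph{concentrated} if $N\otimes M(L)\simeq0$ for every proper finite extension $L/E$.
\end{defi}

\begin{lem}\label{lem:reduction}
Let $H\leq G$ be a non-trivial closed subgroup with fixed field $E$. Suppose that $\Phi^H\Art(N(1))\not\simeq0$ for some $N\in\DMeff(k;R)$. Then $H$ is a pro-$p$ group for a prime $p\neq e$, and there is a concentrated motive $N'\in\DMeff(E;\bF_p)$ with $\Hom(\one,N'(1)[2])\neq0$.
\end{lem}
\begin{proof}
The motive $N''=N_E\otimes\EP$ is effective and concentrated, and $\map(\one,N''(1))\not\simeq 0$ by \eqref{eq:phi}. For a proper finite extension $L/E$, multiplication by $[L:E]$ on $N''$ factors through $N''\otimes M(L)$ and hence vanishes. So all these degrees have a common prime factor $p$ which is not invertible in $R$. In particular no proper open subgroup of $H$ has index prime to $p$, and $H$ is pro-$p$ by Sylow's theorem.

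There is then an extension of degree $p$, so $p$ acts as zero on $N''$. If $R=\bF_p$, we take for $N'$ a suitable shift of $N''$. Otherwise $N''$ is a direct summand of $N''/p$, and we take a suitable shift of $N''\otimes_R\bF_p$.
\end{proof}

\section{Lifting classes to étale neighbourhoods}\label{sec:rigidity}

The aim of this section is to lift motivic homology classes from a smooth scheme to the generic fibre of an étale neighbourhood of it. The individual cycles lift by Hensel's lemma, but only over henselian simplices. We therefore first show that henselian polydiscs are acyclic for torsion motives. This is a variant of the rigidity arguments of Gabber \cite{gab92} and Suslin--Voevodsky \cite{sv96}. Related restriction theorems for zero-cycles are due to Kerz--Esnault--Wittenberg \cite{kew16} and Lüders \cite{lud19}, and the use of discs as intervals is familiar from Ayoub's rigid analytic motives \cite{ayo15}.

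Throughout the section $E$ is a perfect field and $p$ is a prime invertible in $E$. Motives and correspondences have coefficients in $\bF_p$.

\begin{nota}
Let $\cO$ be the henselisation of $\bA^2_E$ at the origin, and let $K$ be its fraction field. For a smooth affine $E$-scheme $T$, let $T^h$ be the henselisation of $T_\cO=T\times_E\Spec\cO$ along its special fibre $T$, and put
\[T^\dagger=T^h\times_\cO\Spec K.\]
Both constructions are functorial in $T$, and $(\Spec E)^\dagger=\Spec K$. The schemes $T^h$ and $T^\dagger$ are regular, noetherian and of finite dimension, and they are cofiltered limits of smooth affine $\cO$-schemes. For $Q\in\DM(\cO)$ and an $\cO$-scheme $S$ we abbreviate $\map_{\DM(S)}(\one,Q_S)$ to $Q(S)$.
\end{nota}

\begin{lem}\label{lem:etale}
Let $T$ be a smooth affine $E$-scheme and let $\mathcal F$ be a bounded below complex of étale $\bF_p$-sheaves on $T^\dagger$. Then pullback is an equivalence
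\[\RG_\et(T^\dagger,\mathcal F)\xrightarrow{\ \sim\ }\RG_\et((T\times\bA^1)^\dagger,\mathcal F).\]
\end{lem}
\begin{proof}
Let $\mathcal G$ be the derived pushforward of $\mathcal F$ along the affine map $T^\dagger\to T^h$. The map $(T\times\bA^1)^h\to T^h$ is a cofiltered limit of smooth affine maps. By smooth base change, the map in question is therefore
\[\RG_\et(T^h,\mathcal G)\to\RG_\et((T\times\bA^1)^h,\mathcal G).\]
By Gabber's theorem \cite{gab94}, the cohomology of torsion sheaves on an affine henselian pair can be computed on its closed part. So this is the map $\RG_\et(T,\mathcal G|_T)\to\RG_\et(T\times\bA^1,\mathcal G|_T)$, which is an equivalence because $p$ is invertible.
\end{proof}

\begin{rec}\label{rec:curves}
Let $S$ be a regular noetherian $E$-scheme of finite dimension and let $f\colon C\to S$ be a smooth affine relative curve. Choose any compactification $C\subseteq\bar C$ over $S$, with boundary $\partial$. Let $\Pic(\bar C,\partial)$ be the group of line bundles on $\bar C$ with a trivialisation on $\partial$. The Kummer sequence gives an injection
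\begin{equation}\label{eq:kummer}
\Pic(\bar C,\partial)/p\hookrightarrow H^2_\et(\bar C,\partial;\mu_p)=H^2_\et(S,\mathrm{R}f_!\mu_p),
\end{equation}
compatible with base change in $S$.

By purity $M_S(C)\simeq f_!\one(1)[2]$, so localisation identifies $\Hom(\one,M_S(C))$ with the relative motivic cohomology group $H^2(\bar C,\partial;\bF_p(1))$. The natural map $\bG_m\to\bF_p(1)[1]$ thus induces a homomorphism
\[c_1\colon\Pic(\bar C,\partial)/p\to\Hom_{\DM(S)}(\one,M_S(C)).\]
The image of a section $\sigma$ of $f$ is an effective Cartier divisor on $\bar C$ which is disjoint from $\partial$. It defines a class $[\sigma]\in\Pic(\bar C,\partial)$, and $c_1[\sigma]=M_S(\sigma)$. This is the standard fact that the refined first Chern class of a divisor is its fundamental class \cite[\S2]{deg18}.
\end{rec}

\begin{prop}\label{prop:rigidity}
For every $Q\in\DM(\cO)$ and $m\geq0$, the map $Q(K)\to Q((\bA^m)^\dagger)$ is an equivalence.
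\end{prop}
\begin{proof}
We show that the functor $T\mapsto\pi_*Q(T^\dagger)$ on smooth affine $E$-schemes is $\bA^1$-invariant. Put $S=T^\dagger$ and $I=(T\times\bA^1)^\dagger$. By the usual argument with the multiplication of $\bA^1$, it suffices to prove that the two sections $i_0,i_1\colon S\to I$ induce the same map on $\pi_*Q$.

The scheme $I$ is a cofiltered limit of affine étale $\bA^1_S$-schemes. By continuity, a given class in $\pi_nQ(I)$ comes from one of them, say $f\colon C\to S$. There it is a morphism $\alpha\colon M_S(C)[n]\to Q_S$. Let $\sigma_0,\sigma_1$ be the sections of $f$ induced by $i_0,i_1$. We have to show that $\alpha\circ M_S(\sigma_0)[n]=\alpha\circ M_S(\sigma_1)[n]$.

The map $I\to C$ is a section of $C\times_SI\to I$. Its class in $H^2_\et(I,\mathrm{R}f_!\mu_p)$ restricts along $i_0$ and $i_1$ to the images of $[\sigma_0]$ and $[\sigma_1]$ under \eqref{eq:kummer}. By Lemma \ref{lem:etale} this class is pulled back from $S$, so the two restrictions agree. Hence $[\sigma_0]=[\sigma_1]$ in $\Pic(\bar C,\partial)/p$, and applying $c_1$ gives $M_S(\sigma_0)=M_S(\sigma_1)$.
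\end{proof}

\begin{defi}
A \emph{neighbourhood} of a smooth $E$-scheme $X$ is an étale morphism $W\to X_\cO$ which is an isomorphism on special fibres. The pairs $(X,W)$ form a category. A morphism is a map of $E$-schemes $X\to X'$ together with a map $W\to W'$ covering $X_\cO\to X'_\cO$.
\end{defi}

\begin{prop}\label{prop:lifting}
Let $N\in\DMeff(E)$. The base change map factors as
\[\map_E(\one,N\otimes M(X))\to\map_K(\one,N_K\otimes M(W_K))\to\map_K(\one,N_K\otimes M(X_K)),\]
naturally in the pair $(X,W)$.
\end{prop}
\begin{proof}
All three terms preserve colimits in $N$. By Recollection \ref{rec:dm} it is enough to construct the factorisation for $N=M(V)$, naturally in $V\in\Cor_E$.

Let $T$ be a smooth affine $E$-scheme. We claim that composition with $W\to X_\cO$ is an isomorphism
\begin{equation}\label{eq:corlift}
\Cor_\cO(T^h,V\times_E W)\xrightarrow{\ \sim\ }\Cor_\cO(T^h,V\times_E X_\cO).
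\end{equation}
As $T^h$ is regular, each side is free on the integral closed subschemes of the relevant product which are finite over $T^h$ and dominate a component \cite[\S9]{cd19}. Any scheme $Z$ finite over $T^h$ is henselian along its special fibre. Hence every $\cO$-morphism $Z\to X_\cO$ lifts uniquely to $W$. If $Z$ is a basis element on the right, this lift embeds $Z$ as a basis element on the left. Conversely, let $Z'$ be a basis element on the left with image $Z$. By uniqueness, $Z'\to W$ factors through the lift of $Z$, so $Z'$ is that lift. This proves the claim.

Write $Q=M_\cO(V\times_EW)$. We obtain maps
\[\Cor_E(T,V\times X)\to\Cor_\cO(T^h,V\times_E X_\cO)\xleftarrow{\ \sim\ }\Cor_\cO(T^h,V\times_E W)\to Q(T^h)\to Q(T^\dagger),\]
which are natural in $T$, in $V\in\Cor_E$ and in $(X,W)$. Now take $T=\Delta^\bullet$ and pass to geometric realisations. The source becomes $\map_E(\one,M(V\times X))$. By Proposition \ref{prop:rigidity} the target becomes $Q(K)$. This is the first map in the statement.

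For the trivial neighbourhood $W=X_\cO$, the displayed composite factors through $\map_E(M(T),M(V\times X))$ by base change, so the map we have constructed is the base change map. Naturality for the morphism $(X,W)\to(X,X_\cO)$ gives the factorisation.
\end{proof}

\section{From motivic classes to valuations}\label{sec:valuations}

We now prove the main theorem. Until we reach it, $E$ is a perfect field whose absolute Galois group is a non-trivial pro-$p$ group, with $p$ invertible in $E$. Such a field is infinite and contains $\mu_p$. By Kummer theory, the subgroup $P=(E^\times)^p$ of $p$-th powers is a proper subgroup of $E^\times$.

\begin{defi}
Let $\cU$ be the set of subsets of $E$ that contain the image of $D(E)$ for some étale morphism $D\to\bA^1_E$ with a rational point over $0$. For $a\in E^\times$, put
\[U_a=\{z\in E\mid 1-az\in P\}.\]
\end{defi}

The set $\cU$ is the filter of neighbourhoods of $0$ in the étale-open topology \cite{jtwy24}. It is stable under finite intersections, under multiplication by elements of $E^\times$, and under removing finitely many non-zero elements. The sets $U_a=a^{-1}U_1$ belong to $\cU$, as one sees from the curve $s^p=1-az$, $s\neq0$. The next lemma expresses that $p$-special fields are large, an observation of Colliot-Thélène \cite{ct00}.

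\begin{lem}\label{lem:large}
Every member of $\cU$ is infinite.
\end{lem}
\begin{proof}
It suffices to show that a smooth projective connected curve with a rational point has infinitely many. Suppose there are only finitely many. Choose a very ample divisor of degree prime to $p$. Since $E$ is infinite, it is linearly equivalent to an effective divisor that avoids all rational points. But every other closed point has degree divisible by $p$, a contradiction.
\end{proof}

The following proposition is the link between motives and the arithmetic of $E$.

\begin{prop}\label{prop:smallproducts}
Suppose that there is a concentrated motive $N\in\DMeff(E;\bF_p)$ with $\Hom(\one,N(1)[2])\neq0$. Then for every $U\in\cU$ there exists $V\in\cU$ such that for all $z_1,z_2\in E$
\begin{equation}\label{eq:smallproducts}
z_1z_2\in V\quad\Longrightarrow\quad z_1\in U\ \text{ or }\ z_2\in U.
\end{equation}
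\end{prop}
\begin{proof}
Fix a non-zero $x\in\Hom(\one,N(1)[2])$. Using the decomposition $M(\bP^1)\simeq\one\oplus\one(1)[2]$, we regard it as a map $\one\to N\otimes M(\bP^1)$. Choose an étale map $D\to\bA^1$ that sends $D(E)$ into $U$ and whose fibre over $0$ is a single rational point.

\emph{Step 1: lifting $x$.} Let $y$ be the coordinate on $\bP^1$ and let $\delta_1,\delta_2$ be the coordinates on $\bA^2$. Define $W_1$ and $W_2$ as the pullbacks of $D$ along the maps
\[\delta_1y\colon(\bP^1\smallsetminus\{\infty\})\times\bA^2\to\bA^1\quad\text{and}\quad\delta_2y^{-1}\colon(\bP^1\smallsetminus\{0\})\times\bA^2\to\bA^1,\]
and let $W_{12}$ be their fibre product over $\bP^1\times\bA^2$. After base change to $\cO$, the span $W_1\leftarrow W_{12}\to W_2$ is a span of neighbourhoods of
\[\bP^1\smallsetminus\{\infty\}\leftarrow\bG_m\to\bP^1\smallsetminus\{0\}.\]
The pushout of the motives of the latter span is $M(\bP^1)$. Let $Z\in\DM(\bA^2)$ be the pushout of $M(W_1)\leftarrow M(W_{12})\to M(W_2)$. By Proposition \ref{prop:lifting}, the class $x_K$ lifts along $N_K\otimes Z_K\to N_K\otimes M(\bP^1_K)$.

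By continuity, such a lift already exists over a dense open subset $B^\circ$ of a connected étale $\bA^2$-scheme $B$ that has a rational point over the origin. Pulling back along any $b\in B^\circ(E)$, we find that $x$ itself lifts along
\[N\otimes Z_b\to N\otimes M(\bP^1).\]

\emph{Step 2: the Gysin map.} Let $b\in B^\circ(E)$ lie over $(c,d)\in E^2$. We claim that
\begin{equation}\label{eq:cover}
cy_0\in U\ \text{ or }\ dy_0^{-1}\in U\qquad\text{for every }y_0\in E^\times.
\end{equation}
For an étale $\bP^1$-scheme $X$ with fibre $X_{y_0}$ over $y_0$, put
\[M_{y_0}(X)=\cofib\bigl(M(X\smallsetminus X_{y_0})\to M(X)\bigr).\]
This is functorial in $X$, and it is equivalent to $M(X_{y_0})(1)[2]$ by purity.

Suppose that \eqref{eq:cover} fails for $y_0$. Then neither $W_{1,b}$ nor $W_{2,b}$ has a rational point over $y_0$, and hence neither does $W_{12,b}$. As $N$ is concentrated, $N\otimes M_{y_0}(-)$ vanishes on all three schemes. The composite
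\[N\otimes Z_b\to N\otimes M(\bP^1)\to N\otimes M_{y_0}(\bP^1)\]
factors through the pushout of these three zero objects. By Step 1, the second map therefore kills $x$. But $M(\bP^1\smallsetminus\{y_0\})\simeq\one$, so this map is an equivalence on the summand $N(1)[2]$. Thus $x=0$, a contradiction.

\emph{Step 3: varying $b$.} Choose a non-zero polynomial $h(\delta_1,\delta_2)$ that vanishes on the image of $B\smallsetminus B^\circ$. The set of $c\in E$ for which $(c,0)$ lies in the image of $B(E)$ belongs to $\cU$. By Lemma \ref{lem:large} it contains some $c\neq0$ for which $h(c,\delta_2)$ is a non-zero polynomial. Fix such a $c$. Let $V'$ be the set of $d\in E$ such that $(c,d)$ lies in the image of $B(E)$, and such that $d=0$ or $h(c,d)\neq0$. Then $V'\in\cU$, and we put $V=cV'$.

Suppose that $z_1z_2=cd$ with $d\in V'$. If $d=0$, then one of the $z_i$ is $0$ and lies in $U$. Otherwise $(c,d)$ is the image of a point of $B^\circ(E)$, and \eqref{eq:cover} for $y_0=z_1/c$ says that $z_1\in U$ or $z_2\in U$.
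\end{proof}

\begin{rec}\label{rec:kd}
The theorem of Kowalsky--Dürbaum \cite[Theorem B.1]{ep05} concerns a non-discrete Hausdorff ring topology on a field. It says that if for every neighbourhood $U$ of $0$ there is a neighbourhood $V$ of $0$ satisfying \eqref{eq:smallproducts}, then the topology is induced by a non-trivial valuation or by an archimedean absolute value.
\end{rec}

In general $\cU$ does not define a ring topology, so we have to deduce this from \eqref{eq:smallproducts}. The first half of the next proof is modelled on the end of \cite[\S2]{pst26}. The relation between henselianity and the topology generated by the $p$-th powers goes back to Koenigsmann \cite{koe95}.

\begin{prop}\label{prop:valuation}
Suppose that for every $U\in\cU$ there is $V\in\cU$ satisfying \eqref{eq:smallproducts}. Then $E$ is real closed or henselian.
\end{prop}
\begin{proof}
\emph{Multiplication.} Choose $f\in E^\times\smallsetminus P$ and put $\Omega=U_1\cap U_f\cap U_{1/f}$. No $z\in E^\times$ satisfies both $z\in\Omega$ and $z^{-1}\in\Omega$. Otherwise
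\[-z=\frac{1-z}{1-z^{-1}}\quad\text{and}\quad-fz=\frac{1-fz}{1-(fz)^{-1}}\]
would lie in $P$, and hence so would $f$.

Let $U\in\cU$ be contained in $\Omega$ and choose $V$ as in \eqref{eq:smallproducts}. For $v\in V$ and $0\neq w\in\Omega$ we have $v=(vw)\cdot w^{-1}$ and $w^{-1}\notin U$, so $vw\in U$. Thus $V\cdot\Omega\subseteq U$, and in particular $(V\cap\Omega)\cdot(V\cap\Omega)\subseteq U$. As $V$ contains a non-zero element, it also follows that the sets $v\Omega$ with $v\in E^\times$ form a basis of $\cU$. So $\cU$ is generated as a filter by the sets $U_a$.

\emph{Addition.} Put $a=1-f$ and $a'=-a/f$. For $b\in U_{a'}$ we have
\[1-a(1-b)=f(1-a'b)\notin P,\]
so $1-b\notin U_a$. Choose $V$ as in \eqref{eq:smallproducts} for $U=U_1\cap U_a$. Let $b\in U_1\cap U_{a'}$ and $c\in V$. Writing $c=\frac{c}{1-b}\cdot(1-b)$, we see that $\frac{c}{1-b}\in U_1$. Hence
\[1-b-c=(1-b)\Bigl(1-\frac{c}{1-b}\Bigr)\in P.\]
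This shows that $(U_1\cap U_{a'})+V\subseteq U_1$. By scaling and intersecting, every $U\in\cU$ contains $V'-V'$ for some $V'\in\cU$.

Since $\cU$ is also stable under scaling, it is the filter of neighbourhoods of $0$ of a ring topology on $E$. This topology is Hausdorff because $\bigcap\cU=\{0\}$, and it is not discrete by Lemma \ref{lem:large}. The subgroup $P=1-U_1$ is a neighbourhood of $1$. By Recollection \ref{rec:kd} we are in one of the following two cases.

\emph{The topology is archimedean.} Then $E$ is dense in $\hat E=\bR$ or $\bC$. If $a\in E^\times$ is a $p$-th power in $\hat E$, then $a/b^p$ is arbitrarily close to $1$ for suitable $b\in E^\times$, and so $a\in P$. Thus the non-trivial group $E^\times/P$ embeds into $\hat E^\times/(\hat E^\times)^p$. This forces $\hat E=\bR$, $p=2$ and $|E^\times/P|=2$. The absolute Galois group of $E$ is then a procyclic pro-$2$ group. It contains an involution because $E$ is ordered. So it has order two, and $E$ is real closed.

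\emph{The topology comes from a non-trivial valuation $v$.} We first find a non-trivial coarsening $w$ of $v$ whose henselisation $E_w$ satisfies
\begin{equation}\label{eq:powers}
E^\times\cap(E_w^\times)^p=P.
\end{equation}
If $v$ has a coarsening $w$ of rank one, then $w$ induces the same topology and $E$ is dense in $E_w$. The approximation argument of the previous paragraph gives \eqref{eq:powers}.

Otherwise the non-zero prime ideals of the valuation ring $\cO_v$ have zero intersection. Choose $0\neq c\in\cO_v$ with $1+c\cO_v\subseteq P$, and a non-zero prime ideal $\mathfrak p$ that does not contain $pc$. Then $p\notin\mathfrak p$ and $\mathfrak p\subseteq c\cO_v$. Let $w$ be the coarsening with maximal ideal $\mathfrak p$. The fields $E$ and $E_w$ have the same value group and residue field. So an element of $E^\times$ that becomes a $p$-th power in $E_w$ lies in $P\cdot(1+\mathfrak p)=P$. This gives \eqref{eq:powers} again.

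Every proper algebraic extension of $E$ contains a cyclic subextension of degree $p$, and this is a Kummer extension. Hence \eqref{eq:powers} implies that $E_w=E$, which means that $w$ is henselian.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be a field of exponential characteristic $e$ with absolute Galois group $G$, and let $R$ be $\bZ[1/e]$ or $\bF_p$ with $p\neq e$. If $N\in\DMeff(k;R)$ and $H\leq G$ is a closed subgroup which is not local, then $\Phi^H\Art(N(1))\simeq0$.
\end{thm}
\begin{proof}
Suppose not, and let $E$ be the fixed field of $H$. The group $H$ is non-trivial. By Lemma \ref{lem:reduction}, the field $E$ satisfies the standing assumptions of this section and the hypothesis of Proposition \ref{prop:smallproducts}. By Proposition \ref{prop:valuation} it is real closed or henselian. In the first case $H$ has order two. In the second case $H$ stabilises the unique extension to $\bar k$ of a non-trivial henselian valuation of $E$. So $H$ is local, a contradiction.
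\end{proof}

\section{Consequences}\label{sec:consequences}

In this last section we apply Theorem \ref{thm:main} to particular motives and show that its hypotheses are needed. We keep its notation.

\begin{cor}\label{cor:birational}
Let $X$ be a smooth $k$-scheme and let $X^\circ\subseteq X$ be a dense open subscheme. If $H$ is not local, then $\Phi^H\Art(M(X^\circ))\to\Phi^H\Art(M(X))$ is an equivalence.
\end{cor}
\begin{proof}
We may assume that $k$ is perfect. Stratify $X\smallsetminus X^\circ$ by smooth subschemes. The Gysin triangles show that the cofibre of $M(X^\circ)\to M(X)$ is of the form $N(1)$ with $N$ effective.
\end{proof}

\begin{cor}\label{cor:norms}
Let $E$ be a perfect $p$-special field of characteristic different from $p$ which is not algebraically closed, real closed or henselian. Let $F/E$ be a finitely generated extension of transcendence degree $d$. Let $L,L_0,L_1,\dots$ range over the extensions of $E$ of degree $p$.
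\begin{enumerate}
\item For $n>d$, the norm map $\bigoplus_LK_n^M(F\otimes_EL)\to K^M_n(F)$ is surjective.
\item For $n>d+1$, the complex of alternating sums of norms
\[\cdots\to\bigoplus_{L_0,L_1}K^M_n(F\otimes L_0\otimes L_1)/p\to\bigoplus_{L_0}K^M_n(F\otimes L_0)/p\to K_n^M(F)/p\to0\]
is exact, where the tensor products are taken over $E$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $H$ be the absolute Galois group of $E$. It is not local. Write $\Spec F$ as a cofiltered limit of smooth affine $E$-schemes $X$ of dimension $d$. Each $M(X)$ is dualisable, and $M(X)^\vee(d)[2d]$ is the motive of $X$ with compact support, which is effective \cite{kel17}. Put $N_n=\colim_XM(X)^\vee(n)$. For $n>d$ the theorem gives $\Phi^H\Art(N_n)\simeq0$.

The value of $\Art(N_n)$ on a finite extension $L'/E$ is the weight $n$ motivic cohomology of $F\otimes_EL'$. This vanishes in cohomological degrees above $n$, and in degree $n$ it is the Mackey functor $K_n^M(F\otimes_E-)\otimes R$, whose transfers are the norms \cite[Lecture 5]{mvw06}.

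Take $R=\bZ[1/e]$. Since $\Phi^H$ preserves connectivity, \eqref{eq:normcomplex} identifies $\pi_{-n}\Phi^H\Art(N_n)$ with the cokernel of the map in (1), tensored with $R$. That cokernel is killed by $p$, so (1) follows.

Now take $R=\bF_p$. A primitive $p$-th root of unity defines a map $\tau\colon N_{n-1}\to N_n$. By the Rost--Voevodsky theorem in its Beilinson--Lichtenbaum form \cite{voe11}, the cofibre of $\Art(\tau)$ is the Mackey functor $K_n^M(F\otimes_E-)/p$, placed in cohomological degree $n$. For $n>d+1$ its geometric fixed points vanish, and this is (2) by \eqref{eq:normcomplex}.
\end{proof}

The algebraic K-theory spectra of the finite separable extensions of $k$ assemble into a $G$-spectrum $\mathbf K_k$, cf.\ \cite{bar17}. We take as its definition the image of the motivic spectrum $\mathrm{KGL}$ under the right adjoint of the functor $\Sp^G\to\mathcal{SH}(k)$ of Heller--Ormsby \cite{ho16}.

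\begin{cor}\label{cor:ktheory}
If $H$ is not local, the rank induces an equivalence
\[\Phi^H\mathbf K_k[1/e]\xrightarrow{\ \sim\ }\Phi^H\underline{\bZ}[1/e].\]
\end{cor}
\begin{proof}
We may assume that $k$ is perfect. By \cite{lev08}, the slice filtration gives a decreasing filtration $\mathrm{Fil}^\bullet$ of $\mathbf K_k[1/e]=\mathrm{Fil}^0$ in which $\mathrm{Fil}^n$ is $n$-connective and the $n$-th graded piece is $\Art(\bZ[1/e](n))[2n]$. By the theorem, $\Phi^H\mathrm{Fil}^1\simeq\Phi^H\mathrm{Fil}^n$ for all $n\geq1$. This spectrum is thus $n$-connective for every $n$, and so it vanishes.
\end{proof}

\begin{cor}\label{cor:artintate}
Suppose that $H$ is not local, and let $E$ be its fixed field. Let $\mathcal{DATM}(E;R)$ be the localising subcategory of $\DM(E;R)$ generated by the Tate twists of Artin motives. Its quotient by the localising ideal generated by the $M(L)$ with $L\neq E$ is equivalent to
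\[\prod_{n\in\bZ}\Mod_{\Phi^H\underline R}(\Sp).\]
\end{cor}
\begin{proof}
The quotient is compactly generated by the objects $\one(n)$. The mapping spectrum from $\one(a)$ to $\one(b)$ in it is $\map(\one,\EP(b-a))$. This is $\Phi^H\underline R$ for $a=b$. It vanishes for $a>b$ because motivic cohomology vanishes in negative weights, and for $a<b$ by the theorem. The claim follows by Morita theory.
\end{proof}

\begin{rem}\label{rem:hilbertian}
If $k$ is Hilbertian, for example an infinite finitely generated field or a flexible field, then a Sylow $p$-subgroup of $G$ is not local. It is infinite because all symmetric groups are quotients of $G$. Moreover, Hilbert sets are dense in the topology of any non-trivial valuation $v$, so some irreducible separable polynomial of degree $p$ over $k$ splits in the henselisation at $v$, cf.\ \cite{fj08}. The decomposition groups of $v$ therefore have index divisible by $p$.
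\end{rem}

A smooth $k$-scheme is \emph{anisotropic} if all its closed points have degree divisible by $p$. Vishik's isotropic category $\DM(k/k;\bF_p)$ is the quotient of $\DM(k;\bF_p)$ by the localising ideal generated by the motives of such schemes \cite{vis22}.

\begin{cor}\label{cor:isotropic}
Let $p\neq e$, and suppose that a Sylow $p$-subgroup of $G$ is not local. Then for every $N\in\DMeff(k;\bF_p)$ and all $i\in\bZ$ we have
\[\Hom_{\DM(k/k;\bF_p)}(\one,N(1)[i])=0.\]
\end{cor}
\begin{proof}
The localisation is given by tensoring with the effective motive $\mathcal X=\cofib(|M(A^{\bullet+1})|\to\one)$, where $A$ is the disjoint union of a set of representatives of the anisotropic schemes. So the group in question is $\Hom_{\DM(k;\bF_p)}(\one,\mathcal X\otimes N(1)[i])$. By continuity and transfers, it injects into the corresponding group over the fixed field $E$ of a Sylow $p$-subgroup $H$.

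Every proper finite extension of $E$ is a factor of $L'\otimes_kE$ for some finite separable extension $L'/k$ of degree divisible by $p$. Hence $\mathcal X_E$ is concentrated, and $\mathcal X_E\simeq\mathcal X_E\otimes\EP$. By \eqref{eq:phi} the group over $E$ is $\pi_{-i}\Phi^H\Art(\mathcal X\otimes N(1))$, which vanishes by the theorem.
\end{proof}

\begin{ex}\label{ex:sharp}
The twist cannot be omitted from Theorem \ref{thm:main}, since $\pi_0\Phi^H\Art(\bF_p)=\bF_p$ for every pro-$p$ group $H$. Each kind of local subgroup can also occur.
\begin{enumerate}
\item For $H=1$ we have $\pi_0\Phi^H\Art(\bF_p(1))=\mu_p(\bar k)$.
\item If the fixed field of $H$ is real closed, then $-1$ is not a norm from its quadratic extension. So $\pi_{-1}\Phi^H\Art(\bF_2(1))\neq0$.
\item Let $E$ be the fixed field of the Sylow $p$-subgroup $H\cong\bZ_p^2$ of the absolute Galois group of $\bC(\!(a)\!)(\!(b)\!)$. Consider the function field of a curve over $E$ given by
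\[F=E(x,u,w),\qquad u^p=ax,\quad w^p=b(1+x).\]
The Gauss valuation of $E(x)$ extends uniquely to $F$. The residue field is $\bC(x)$, and the values of $u$ and $w$ form a basis of the value group modulo $p$. So the double residue $K_2^M(F)\to\bF_p$ is non-zero on $\{u,w\}$.

An extension $L/E$ of degree $p$ is generated by a $p$-th root of some $a^ib^j$. Then $F\otimes_EL$ is generated over $F$ by a $p$-th root of $x^i(1+x)^j$, so it is unramified with residue degree $p$. The double residue of a norm from it is therefore a multiple of $p$ in $\bF_p$, that is, zero. Thus $\{u,w\}$ is not a sum of norms, and the conclusion of Corollary \ref{cor:norms} fails for the henselian field $E$. As in the proof of that corollary, $\Phi^H\Art(N(1))\not\simeq0$ for the effective motive $N=N_1$.
\end{enumerate}
\end{ex}

\end{document}
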